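\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\cost}{cost}

\title{Monochromatic triangles in many-coloured graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $k\le 4$ and large $n$, the minimum number of monochromatic triangles in a $k$-coloured $K_n$ is known, and it is governed by the Ramsey number $R_{k-1}(K_3)$. Cummings, Kr\'al', Pfender, Sperfeld, Treglown and Young asked whether this persists for all $k$. We prove that the limiting minimum density $m_k$ satisfies
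\[
m_k^{-1/2}=R_{k-1}(K_3)+o((k-1)!).
\]
Thus either $R_k(K_3)=o(k!)$, or blow-ups of Ramsey colourings are optimal up to a factor that tends to $1$ as $k$ grows. We also show that $m_k\ge(3.85\,(k-1)!)^{-2}$ for every $k\ge5$. This improves the previous explicit lower bound by a factor of order $k^2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-colouring} of $K_n$ is any assignment of colours from $[k]$ to its edges. Let $R_k(K_3)$ be the least $n$ for which every $k$-colouring of $K_n$ has a monochromatic triangle, and put $r_k:=R_k(K_3)-1$. The \emph{Ramsey multiplicity} $M_k(K_3,n)$ is the smallest number of monochromatic triangles in a $k$-colouring of $K_n$. We write
\[
m_k:=\lim_{n\to\infty}M_k(K_3,n)\Big/\binom n3 .
\]
Goodman~\cite{good} computed $M_2(K_3,n)$ for all $n$, obtaining $m_2=1/4$, and later asked what happens with more colours~\cite{goodDM}.

The natural candidate for an optimal colouring was considered by Fox~\cite{fox}. Start with a $(k-1)$-colouring of $K_{r_{k-1}}$ that has no monochromatic triangle. Blow up its vertices into classes of almost equal size, $n$ vertices in all, and use colour $k$ inside the classes. This colouring $G_{ex}(n,k)$ has at most $n^3/(6r_{k-1}^2)$ monochromatic triangles, so $m_k\le r_{k-1}^{-2}$. It is optimal for three and for four colours.

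\begin{theorem}[Cummings et al.~\cite{CKPSTY} for $k=3$; Kiem, Pokutta and Spiegel~\cite{KPS} for $k=4$]\label{known}
If $k\in\{3,4\}$ and $n$ is sufficiently large, then $M_k(K_3,n)$ is the number of monochromatic triangles in $G_{ex}(n,k)$. In particular, $m_3=1/25$ and $m_4=1/256$.
\end{theorem}

Both papers also describe the extremal colourings, and both rest on computer calculations in Razborov's flag algebras~\cite{FA}. Question~4 of~\cite{CKPSTY} asks whether $G_{ex}(n,k)$ is optimal for every $k$ once $n$ is large. For $k\ge5$, the best lower bound that we are aware of comes from de Caen's estimate~\cite{caen} for Tur\'an numbers. Since every $r_k+1$ vertices contain a monochromatic triangle, it gives $m_k\ge 1/\binom{r_k}{2}$. (The recent bounds of Dragani\'c and Sudakov~\cite{DS} apply to all graphs, but are weaker for the triangle.) So what was known is that
\begin{equation}\label{gap}
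r_{k-1}\le m_k^{-1/2}\le r_k/\sqrt2 .
\end{equation}

Greenwood and Gleason~\cite{GG} showed that $r_k\le kr_{k-1}+1$. Hence $r_k/k!-\sum_{j\le k}1/j!$ is non-increasing, and the limit
\[
\rho:=\lim_{k\to\infty}r_k/k!
\]
exists and is at most $e$. The bound $r_4\le61$ of Fettes, Kramer and Radziszowski~\cite{FKR} gives $\rho\le e-1/6$, as observed by Xu, Xie and Chen~\cite{XXC} (see also~\cite{eli}). It was proved recently~\cite{OAI} that $r_k\ge k^{(1/3-o(1))k}$, but it is not known whether $\rho=0$. The two sides of (\ref{gap}) may therefore differ by a factor of order $k$, and the resulting explicit bound is only $m_k=\Omega(1/k!^2)$.

Our main result shows that, on the factorial scale, the left-hand side of (\ref{gap}) is the truth.

\begin{theorem}\label{main}
For every $\eps>0$ there is a $k_0$ such that, for all $k\ge k_0$ and all $n\ge k^2\cdot k!$,
\[
\frac{n^3}{6\,(r_{k-1}+\eps(k-1)!)^2}\le M_k(K_3,n)\le\frac{n^3}{6\,r_{k-1}^2}.
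\]
In particular, $m_k^{-1/2}=R_{k-1}(K_3)+o((k-1)!)$.
\end{theorem}

\begin{corollary}\label{cor}
We have $m_k^{-1/2}/(k-1)!\to\rho$. Consequently:
\begin{itemize}
\item[(i)] $m_k\ge(2.56\,(k-1)!)^{-2}$ for all sufficiently large $k$;
\item[(ii)] either $R_k(K_3)=o(k!)$, or $m_k=(1+o(1))\,r_{k-1}^{-2}$ as $k\to\infty$.
\end{itemize}
\end{corollary}

So the best constant in a bound of the form (i) is determined by the Ramsey numbers. Moreover, a construction that beat $G_{ex}(n,k)$ by a fixed factor for infinitely many $k$ would prove that $R_k(K_3)=o(k!)$. With a larger constant we can cover all the open cases.

\begin{theorem}\label{explicit}
Let $k\ge5$ and $A:=3.85\,(k-1)!$. Then for every $n$,
\[
M_k(K_3,n)\ge\frac{n^3}{6A^2}-\frac{k^2n^2}{6A}.
\]
For $k=5$ the same holds with $A=84.5$.
\end{theorem}

For instance, $m_5>1/7141$, whereas de Caen's bound with $r_5\le306$ gives $1/46665$.

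The proof of Theorem~\ref{main} needs no computer. We adapt the neighbourhood argument of~\cite{GG} to a weighted problem, whose optimality conditions are in the spirit of Motzkin and Straus~\cite{MS}. This gives a recursion with factor $k-1$ rather than $k$. When the recursion is almost tight, the colouring splits into monochromatic cliques, as it does in the stability arguments of~\cite{CKPSTY,KPS}, and we then compare the number of cliques with the Ramsey numbers. Theorem~\ref{explicit} uses the same recursion, started from the value of $m_4$.

We do not settle the question of~\cite{CKPSTY} for any single $k\ge5$. If $\rho=0$, then the error term in Theorem~\ref{main} exceeds the main term, and the theorem says only that $m_k^{-1/2}=o((k-1)!)$, where (\ref{gap}) gives $o(k!)$. The following weaker question also remains. Its inequality is an equality for $k=2,3,4$, and it holds for all large $k$ by Corollary~\ref{cor}.

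\begin{question}
Is $m_k\ge\lfloor e\,(k-1)!\rfloor^{-2}$ for every $k\ge2$?
\end{question}

\section{Notation}

We work with finite vertex sets $V$ carrying a positive weight function $w$. For $S\subseteq V$ put $w(S):=\sum_{v\in S}w(v)$. The weight of an ordered pair or triple is the product of the weights of its entries. A \emph{random vertex} of $S$ is chosen with probability proportional to its weight, and $\E$ denotes expectation over a random vertex $v$ of $V$.

Besides the colours in $[k]$ we use an auxiliary colour $0$. Colourings are then symmetric maps $\chi:V\times V\to\{0\}\cup[k]$ with $\chi(xx)=0$ for all $x$. Put $N_c(v):=\{x:\chi(vx)=c\}$ and $d_c(v):=w(N_c(v))$, noting that $v\in N_0(v)$.

For $c\in[k]$, a \emph{triangle of colour $c$} is an ordered triple $(x,y,z)$ with $\chi(xy)=\chi(yz)=\chi(zx)=c$. From now on `triangle' always has this meaning, except in the phrase `monochromatic triangle'. A set $S$ is \emph{uniform} if $\chi$ takes at most one non-zero value on $S\times S$.

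\section{Weighted colourings}

Let $k\ge2$. A \emph{$k$-system} $X$ consists of a non-empty weighted set $V$, a colouring $\chi$ as above, and a partition of $V$ into uniform sets, called \emph{blocks}. A triangle is \emph{inner} if it lies in one block, and \emph{outer} otherwise.

Fix a real number $\kappa\ge1$. The \emph{price} $p(\tau)$ of a triangle $\tau$ is $1$ if $\tau$ is inner and $\kappa$ if it is outer. Let $T:=\sum_\tau p(\tau)w(\tau)$, let $Z$ be the total weight of the ordered pairs of colour $0$ (including the pairs $xx$), and let $W:=w(V)$. Define
\[
\cost_\kappa(X):=T+\kappa k^2Z,\qquad \val_\kappa(X):=\tfrac12\big(3W-\cost_\kappa(X)\big),
\]
and let $\alpha_k(\kappa)$ be the supremum of $\val_\kappa(X)$ over all $k$-systems. A single vertex of small weight shows that $\alpha_k(\kappa)>0$.

The normalisation is chosen so that a large monochromatic clique of weight $1$ contributes about $1$ to the value. When $\kappa=1$ the blocks play no role, and we may take them to be singletons. This is the case that bounds the Ramsey multiplicity.

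\begin{lemma}\label{link}
If $A\ge\alpha_k(1)$, then $M_k(K_3,n)\ge\dfrac{n^3}{6A^2}\Big(1-\dfrac{k^2A}{n}\Big)$ for every $n$.
\end{lemma}

\begin{proof}
Take a $k$-colouring of $K_n$ with $M:=M_k(K_3,n)$ monochromatic triangles, and give each vertex weight $A/n$. The resulting system has cost $6M(A/n)^3+k^2A^2/n$. This is at least $3A-2\alpha_k(1)\ge A$.
\end{proof}

The next proposition is proved in Section~\ref{sec:avg}. It is important that its error term does not depend on $\kappa$.

\begin{proposition}\label{rec}
The numbers $\alpha_k(\kappa)$ are finite. For all $k\ge5$ and $\kappa\ge1$,
\[
\alpha_k(\kappa)\le(k-1)\,\alpha_{k-1}(\kappa)+k^2 .
\]
If $\kappa=1$, then the term $k^2$ may be replaced by $k^2-k+1/2$.
\end{proposition}

\section{Averaging over neighbourhoods}\label{sec:avg}

\subsection{Reduced systems}

Fix $k\ge2$ and $\kappa\ge1$. For a vertex $v$ of a $k$-system, let
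\[
t_c(v):=\sum p(v,y,z)\,w(y)w(z),
\]
where the sum is over the triangles $(v,y,z)$ of colour $c$. Put $t(v):=\sum_{c\in[k]}t_c(v)$ and $\bar t:=\E\,t(v)$. We call the system \emph{reduced} if the following two conditions hold.
\begin{itemize}
\item[(R1)] $t(v)+\frac23\kappa k^2d_0(v)=1$ for every vertex $v$.
\item[(R2)] If $\chi(xy)\ne0$, then $\sum_zp(x,y,z)w(z)\le\kappa k^2/3$, the sum being over all $z$ for which $(x,y,z)$ is a triangle.
\end{itemize}

\begin{lemma}\label{reduce}
For every $k$-system there is a reduced $k$-system of at least the same value.
\end{lemma}

\begin{proof}
Maximise the value over all choices of non-negative weights and all ways of recolouring some pairs with colour $0$. The blocks stay uniform. The maximum is attained, since there are finitely many colourings and $Z\ge\sum_vw(v)^2$, and it is positive. Delete the vertices of weight zero.

The derivative of $3W-T-\kappa k^2Z$ with respect to $w(v)$ is $3-3t(v)-2\kappa k^2d_0(v)$, which gives (R1). Recolouring $xy$ with colour $0$ changes the cost by $2w(x)w(y)\big(\kappa k^2-3\sum_zp(x,y,z)w(z)\big)$, which gives (R2).
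\end{proof}

\begin{lemma}\label{basic}
Every reduced $k$-system $X$ has the following properties.
\begin{itemize}
\item[(a)] Every vertex satisfies $t(v)\le1$ and $d_0(v)\le3/(2\kappa k^2)\le1/\kappa$.
\item[(b)] $T=W\bar t$ and $\kappa k^2Z=\frac32W(1-\bar t)$. Hence $\frac34W\le\val_\kappa(X)\le W$.
\item[(c)] Every uniform set has weight at most $1+9/(2\kappa k^2)$.
\item[(d)] If $U$ is a union of blocks, each of weight at most $\delta$, then $w(U)\le R^2(\delta+\kappa^{-1/2})$, where $R:=R_k(K_3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) follow from (R1); indeed $\val_\kappa(X)=W(3+\bar t)/4$.

For (c), let $S$ be uniform, fix $x\in S$ and put $d:=3/(2\kappa k^2)$. The pairs $(y,z)\in S^2$ for which one of $xy,xz,yz$ has colour $0$ have total weight at most $3d\,w(S)$. Every other pair forms a triangle with $x$. So $w(S)^2-3d\,w(S)\le t(x)\le1$, and therefore $w(S)\le1+3d$.

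For (d), put $u:=w(U)$ and choose $R$ independent random vertices of $U$. Either two of them lie in one block or are joined in colour $0$, or by the definition of $R$ three of them form an outer triangle. Using (a),
\[
1\le\binom R2\frac{\delta+1/\kappa}{u}+\binom R3\frac1{\kappa u^2}.
\]
If $u>R^2(\delta+\kappa^{-1/2})$, then both terms on the right are less than $1/2$, a contradiction.
\end{proof}

By (c) every block of a reduced system has weight at most $3$, so (b) and (d) give $\alpha_k(\kappa)\le4R_k(K_3)^2$. This is the first assertion of Proposition~\ref{rec}.

\subsection{The main inequality}\label{sec:ineq}

Now let $k\ge5$ and $a:=\alpha_{k-1}(\kappa)$. Define
\[
\varphi(s):=\begin{cases}s^3/a^2&\text{if }0\le s\le a,\\ 3s-2a&\text{if }s\ge a.\end{cases}
\]
This function is convex, and $\varphi(s)\ge3s-2a$ for all $s\ge0$.

\emph{Every $(k-1)$-system of total weight $s$ has cost at least $\varphi(s)$.} For $s\ge a$ this is the definition of $a$. For $s<a$, multiply all weights by $a/s$. The cost grows by a factor of at most $(a/s)^3$ and becomes at least $a$.

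Let $X$ be a reduced $k$-system. Put $\beta:=0$ if all its blocks are singletons, and $\beta:=6/5$ otherwise. By Lemma~\ref{basic}(c), every block with more than one vertex has weight at most $\beta$. Let $S_c(v)$ be the set of vertices of $N_c(v)$ outside the block of $v$, and put $s_c(v):=w(S_c(v))$.

We say that $v$ \emph{keeps} a triangle $\tau$ of colour $c$ if the vertices of $\tau$ all lie in $N_{c'}(v)$ for some $c'\in[k]\setminus\{c\}$. Let $B(\tau)$ be the set of vertices that do not keep $\tau$. Define
\begin{gather*}
b:=\frac1W\sum_\tau p(\tau)w(\tau)\,w(B(\tau)),\qquad
\sigma:=\E\sum_{c\in[k]}t_c(v)s_c(v),\qquad
D:=b-3\sigma+(k^2+3\beta)\bar t,\\
\Psi:=\E\sum_{c\in[k]}\Big[t_c(v)\,\varphi(s_c(v))+(1-t_c(v))\big(\varphi(s_c(v))-3s_c(v)+2a\big)\Big].
\end{gather*}
Since $0\le t_c(v)\le1$, both terms inside the square brackets are non-negative.

The idea of the next lemma is to apply the bound for $k-1$ colours to the neighbourhoods of a random vertex $v$, giving up on the neighbourhood in colour $c$ with probability $t_c(v)$. On average this saves one neighbourhood when $\bar t=1$. The weight given up is paid for by the triangles that $v$ does not keep.

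\begin{lemma}\label{key}
We have $D\ge0$ and
\begin{equation}\label{keyeq}
2\val_\kappa(X)+\Psi+D+(1-\bar t)\Big(\frac{3(2k-1)}{2k^2}W-2a\Big)\le2(k-1)a+k^2+(k-1)^2+6\beta .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\chi(xy)=c\neq0$. By (R2), the vertices forming an outer triangle with $x$ and $y$ have weight at most $k^2/3$. Those forming an inner triangle have weight at most $\beta$. So $w(N_c(x)\cap N_c(y))\le k^2/3+\beta$.

If $\tau=(x,y,z)$ has colour $c$, then $B(\tau)$ contains $N_c(x)\cup N_c(y)\cup N_c(z)$. Hence
\[
w(B(\tau))\ge d_c(x)+d_c(y)+d_c(z)-k^2-3\beta .
\]
Multiply by $p(\tau)w(\tau)/W$ and sum over $\tau$. As $d_c\ge s_c$, we obtain $b\ge3\sigma-(k^2+3\beta)\bar t$, that is, $D\ge0$.

Next fix a vertex $v$ and a colour $c\in[k]$. Restrict $X$ to $S_c(v)$ and recolour all pairs of colour $c$ with colour $0$. If $S_c(v)$ is non-empty, this is a $(k-1)$-system, and its cost is at least $\varphi(s_c(v))$. Each recoloured pair forms an outer triangle of colour $c$ with $v$. So these pairs have total weight at most $t_c(v)/\kappa$, and they add at most $(k-1)^2t_c(v)$ to the cost. Every triangle of the new system is kept by $v$, and has the same price as in $X$. The sets $S_c(v)$ are disjoint, so summing over $c$ gives
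\[
\sum_c\varphi(s_c(v))\le T-\sum_{\tau:\,v\in B(\tau)}p(\tau)w(\tau)+\kappa(k-1)^2Z+(k-1)^2t(v).
\]
Averaging over $v$,
\begin{equation}\label{upper}
\E\sum_c\varphi(s_c(v))\le T-b+\kappa(k-1)^2Z+(k-1)^2 .
\end{equation}
On the other hand, $\sum_cs_c(v)\ge W-d_0(v)-\beta$. So by the definition of $\Psi$,
\begin{align}
\E\sum_c\varphi(s_c(v))&=\Psi+\E\sum_c(1-t_c(v))(3s_c(v)-2a)\nonumber\\
&\ge\Psi+3W-3\,\E d_0(v)-3\beta-3\sigma-2(k-1)a-2(1-\bar t)a .\label{lower}
\end{align}
By Lemma~\ref{basic}(b),
\[
3W-T-\kappa(k-1)^2Z=2\val_\kappa(X)+\frac{3(2k-1)}{2k^2}W(1-\bar t),
\]
and by (R1), $3\,\E d_0(v)=9(1-\bar t)/(2\kappa k^2)\le k^2(1-\bar t)$. Combining (\ref{upper}) with (\ref{lower}) and adding $(k^2+3\beta)\bar t$ to both sides yields (\ref{keyeq}).
\end{proof}

\subsection{Proofs of Proposition~\ref{rec} and Theorem~\ref{explicit}}

\begin{proof}[Proof of Proposition~\ref{rec}]
By Lemma~\ref{reduce} it suffices to bound the value of a reduced $k$-system $X$, and we may assume that $\val_\kappa(X)\ge(k-1)a$. Then $W\ge(k-1)a$. Since $3(2k-1)(k-1)>4k^2$ for $k\ge5$, the last term on the left of (\ref{keyeq}) is non-negative. Hence
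\[
\val_\kappa(X)\le(k-1)a+k^2-k+\tfrac12+3\beta .
\]
In general $\frac12+3\beta\le k$. For $\kappa=1$ we may take the blocks to be singletons, so that $\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
We first show that $\alpha_4(1)\le16$. Let $X$ be a $4$-system and let $\kappa=1$. Blow up its vertices into large classes, with sizes proportional to the weights. Give each edge that comes from a pair of colour $0$, including each edge inside a class, an independent uniformly random colour from $[4]$.

The ordered triples of $X$ containing a pair of colour $0$ have weight at most $3WZ$. A triple of the blow-up arising from one of these becomes monochromatic with probability at most $1/4$. As $m_4=1/256$ by Theorem~\ref{known}, we get
\[
T+\tfrac34WZ\ge W^3/256 .
\]
If $W\le64/3$, then $T+16Z\ge W^3/256\ge3W-32$. If $W>64/3$, then
\[
T+16Z\ge\frac{64}{3W}\Big(T+\frac34WZ\Big)\ge\frac{W^2}{12}\ge3W-27 .
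\]
In both cases $\val_1(X)\le16$.

Proposition~\ref{rec} now gives $\alpha_5(1)\le84.5$ and, for every $k\ge5$,
\[
\frac{\alpha_k(1)}{(k-1)!}\le\frac{16}{3!}+\sum_{i\ge4}\frac{i^2+i+1/2}{i!}=\frac{7e}2-\frac{17}3<3.85 .
\]
The theorem follows from Lemma~\ref{link}.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Put $\eps_l:=\sum_{j>l}j^2/(j-1)!$. By Proposition~\ref{rec}, the positive sequence $\alpha_k(\kappa)/(k-1)!+\eps_k$ is non-increasing for $k\ge4$. So $\gamma(\kappa):=\lim_{k\to\infty}\alpha_k(\kappa)/(k-1)!$ exists, and
\begin{equation}\label{descend}
\gamma(\kappa)\le\frac{\alpha_l(\kappa)}{(l-1)!}+\eps_l\qquad\text{for all }l\ge4\text{ and }\kappa\ge1 .
\end{equation}
Our aim is to prove that $\gamma(1)\le\rho$. We first show that raising $\kappa$ does not decrease $\gamma(\kappa)$. We then let $\kappa$ tend to infinity in (\ref{descend}), which leaves a problem about colourings with no monochromatic triangles at all.

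\subsection{Finding cliques when the recursion is almost tight}

\begin{claim}\label{cliques}
Let $k\ge15$, $0<\theta\le1/2$ and $a:=\alpha_{k-1}(1)$, and suppose that $k^2\le\theta^3a$. Let $X$ be a $k$-system with singleton blocks which is reduced for $\kappa=1$ and satisfies $\val_1(X)\ge(k-1-\theta^3)a$. Then for every $\kappa\ge1$,
\[
\alpha_k(\kappa)\ge(1-1500\kappa\theta)\val_1(X).
\]
\end{claim}

\begin{proof}
We use the notation of Section~\ref{sec:ineq} with all prices equal to $1$. Here $\beta=0$ and $s_c=d_c$. We will find a partition of $V$ into uniform sets for which almost all triangles are inner.

Since $W\ge(k-2)a$, and $3(2k-1)(k-2)\ge5k^2$ for $k\ge15$, inequality (\ref{keyeq}) gives
\begin{equation}\label{slack}
\Psi+D+(1-\bar t)\frac a2\le2\theta^3a+2k^2\le4\theta^3a .
\end{equation}
In particular $1-\bar t\le8\theta^3\le2\theta$. The tangent to $\varphi$ at $\theta a$ shows that $\varphi(s)\ge3\theta^2s-2\theta^3a$ for all $s\ge0$. Hence $\Psi\ge3\theta^2\sigma-2\theta^3a$, and so $3\sigma\le6\theta a$. It follows that $b\le D+3\sigma\le7\theta a$.

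Call a triangle $\tau$ \emph{short} if $w(B(\tau))\le a/40$, and \emph{long} otherwise. By the definition of $b$,
\begin{equation}\label{long}
\text{the long triangles have total weight at most }40bW/a\le280\,\theta W .
\end{equation}

Call a vertex $v$ \emph{regular} if $d_c(v)<a/2$ for at most one colour $c\in[k]$. If $v$ is not regular, then some $c$ has both $d_c(v)<a/2$ and $t_c(v)\le1/2$. This colour contributes at least $a/4$ to the sum in the definition of $\Psi$. So by (\ref{slack}), the vertices that are not regular have weight at most $16\theta^3W\le4\theta W$.

Define a pseudometric on $V$, and its balls, by
\[
\Delta(x,y):=w(\{v:\chi(vx)\ne\chi(vy)\}),\qquad \Gamma(x,r):=\{y:\Delta(x,y)\le r\}.
\]
A vertex that keeps a triangle sees its three vertices in the same colour. Thus the vertices of a short triangle are at pairwise distance at most $a/40$.

\emph{If $x$ is regular, then $\Gamma(x,a/8)$ is uniform.} Indeed, suppose that $y$ and $z$ lie in this ball and that $\chi(yz)=c\ne0$. If $d_c(x)\ge a/2$, then
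\[
w(N_c(y)\cap N_c(z))\ge a/2-2\cdot a/8>k^2/3,
\]
contrary to (R2). So $c$ is the unique colour in $[k]$ with $d_c(x)<a/2$. By Lemma~\ref{basic}(c), it follows that $w(\Gamma(x,a/8))<6/5$.

Call $x$ \emph{good} if it is regular and $w(\Gamma(x,a/40))\ge3/5$. Suppose that $x$ and $y$ are good and that $\Delta(x,y)\le a/10$. Then $\Gamma(x,a/40)$ and $\Gamma(y,a/40)$ both lie in $\Gamma(x,a/8)$. Their weights sum to at least $6/5$, so they intersect, and in fact $\Delta(x,y)\le a/20$. Therefore the condition $\Delta(x,y)\le a/10$ defines an equivalence relation on the good vertices, and its classes are uniform.

Let $X'$ be obtained from $X$ by taking these classes as blocks, the remaining vertices being singleton blocks. Every short triangle on three good vertices is inner in $X'$.

Now let $x$ be regular but not good. The short triangles contribute less than $9/25$ to $t(x)$. Writing $t^*(x)$ for the contribution of the long ones, we have $(1-t(x))+t^*(x)>1/2$. By (\ref{long}), such vertices have total weight at most $2(2\theta+280\theta)W$. So the vertices that are not good have weight at most $568\,\theta W$.

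Since $t(x)\le1$ for all $x$, the outer triangles of $X'$ have total weight at most $(280+3\cdot568)\theta W$. Also $k^2Z=\frac32W(1-\bar t)\le3\theta W$. Hence
\[
\cost_\kappa(X')\le\cost_1(X)+2000\kappa\theta W .
\]
As $W\le\frac43\val_1(X)$, the claim follows.
\end{proof}

\begin{claim}\label{same}
For every $\kappa\ge1$ we have $\gamma(\kappa)\ge\gamma(1)$.
\end{claim}

\begin{proof}
We may assume that $\gamma(1)>0$. Fix $0<\theta<1/(1500\kappa)$. There are infinitely many $k$ with
\[
\alpha_k(1)>(k-1-\theta^3)\,\alpha_{k-1}(1),
\]
for otherwise $\gamma(1)=0$, because $\prod_k(1-\theta^3/(k-1))=0$. Moreover $\alpha_{k-1}(1)$ grows factorially, so $k^2\le\theta^3\alpha_{k-1}(1)$ when $k$ is large. For all large $k$ of this kind, Lemma~\ref{reduce} provides a system to which Claim~\ref{cliques} applies, and so
\[
\alpha_k(\kappa)\ge(1-1500\kappa\theta)(k-1-\theta^3)\,\alpha_{k-1}(1).
\]
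Dividing by $(k-1)!$ and passing to the limit gives $\gamma(\kappa)\ge(1-1500\kappa\theta)\gamma(1)$. Now let $\theta\to0$.
\end{proof}

\subsection{From cliques to colourings without monochromatic triangles}

In an $l$-colouring of a complete graph, call a vertex \emph{deficient} if some colour in $[l]$ appears on none of its edges, and \emph{full} otherwise. Let $g_l$ be the largest order of an $l$-coloured complete graph which has no monochromatic triangle and in which every vertex is deficient.

\begin{claim}\label{clean}
For each fixed $l\ge2$ we have $\limsup_{\kappa\to\infty}\alpha_l(\kappa)\le g_l$.
\end{claim}

\begin{proof}
Let $\kappa$ be large in terms of $l$, put $\delta:=\kappa^{-1/3}$, and let $X$ be a reduced $l$-system. We show that at most $g_l$ blocks have weight greater than $\delta$.

Suppose that $P_1,\dots,P_{g_l+1}$ are such blocks. Choose $c_i\in[l]$ so that every pair in $P_i$ has colour $c_i$ or $0$. Let $x_i$ and $x_i'$ be random vertices of $P_i$, all choices being independent. By Lemma~\ref{basic}(a), any two of these random vertices are joined in colour $0$ with probability at most $1/(\kappa\delta)\le\delta$. Likewise, any three form an outer triangle with probability at most $1/(\kappa\delta^2)=\delta$. For $j\ne i$, the Cauchy--Schwarz inequality gives
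\[
\Pr\big(\chi(x_jx_i)=c_i\big)^2\le\Pr\big(\chi(x_jx_i)=\chi(x_jx_i')=c_i\big)\le2\delta,
\]
since in the second event either $\chi(x_ix_i')=0$ or $(x_j,x_i,x_i')$ is an outer triangle.

So with positive probability $x_1,\dots,x_{g_l+1}$ span an $l$-coloured complete graph with no monochromatic triangle, in which no edge at $x_i$ has colour $c_i$, for any $i$. This contradicts the definition of $g_l$.

Parts (b), (c) and (d) of Lemma~\ref{basic} now give
\[
\val_\kappa(X)\le W\le g_l\Big(1+\frac9{2\kappa l^2}\Big)+R_l(K_3)^2\big(\kappa^{-1/3}+\kappa^{-1/2}\big).
\]
The right-hand side tends to $g_l$, and the claim follows from Lemma~\ref{reduce}.
\end{proof}

\subsection{Colourings in which every vertex misses a colour}

Clearly $g_l\ge r_{l-1}$. It might help to let different vertices miss different colours, but the next claim shows that it does not help on the factorial scale.

\begin{claim}\label{local}
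We have $\limsup_{l\to\infty}g_l/(l-1)!\le\rho$.
\end{claim}

\begin{proof}
Consider the $l$-coloured complete graphs with no monochromatic triangle. Let $h_l$ be the maximum of $n_1+n_0/l$ over these graphs, where $n_1$ and $n_0$ are the numbers of deficient and of full vertices. Then $h_l\ge g_l$ and $h_l\ge r_l/l$. We prove that for $l\ge2$,
\begin{equation}\label{hrec}
l\,h_l\le(l-1)^2h_{l-1}+r_{l-1}+l-1 .
\end{equation}

Take a colouring that attains $h_l$. If $n_1=0$, then $lh_l\le r_l\le lr_{l-1}+1$, and (\ref{hrec}) follows from $h_{l-1}\ge r_{l-1}/(l-1)$.

Otherwise, assign to each deficient vertex one colour that it misses, and let $U_c$ be the set of vertices assigned colour $c$. We may assume that there is a vertex $v\in U_l$. For $c\in[l-1]$, the sets $N_c(v)$ and $U_c$ are disjoint, and their union contains no edge of colour $c$. So this union is coloured with the $l-1$ colours other than $c$. A deficient vertex in $N_c(v)$ misses a colour other than $c$, and thus remains deficient in the union. Every other vertex of the union counts at least $1/(l-1)$ towards $h_{l-1}$.

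The sets $N_1(v),\dots,N_{l-1}(v)$ partition the vertices other than $v$. Summing over $c\in[l-1]$ therefore gives
\[
(l-1)h_{l-1}\ge(n_1-1)+\frac{n_0+n_1-|U_l|}{l-1}.
\]
Since $ln_1+n_0=lh_l$ and $|U_l|\le r_{l-1}$, this proves (\ref{hrec}).

Put $y_l:=lh_l/(l-1)!$. Dividing (\ref{hrec}) by $(l-1)!$, we find that
\[
y_l-y_{l-1}\le\frac{r_{l-1}}{(l-1)!}+\frac1{(l-2)!}.
\]
The right-hand side tends to $\rho$. Hence $\limsup y_l/l\le\rho$, and $g_l/(l-1)!\le y_l/l$.
\end{proof}

\subsection{Completing the proof}

By Claim~\ref{same} and (\ref{descend}), for all $l\ge4$ and $\kappa\ge1$,
\[
\gamma(1)\le\gamma(\kappa)\le\frac{\alpha_l(\kappa)}{(l-1)!}+\eps_l .
\]
Letting $\kappa\to\infty$ and applying Claim~\ref{clean} gives $\gamma(1)\le g_l/(l-1)!+\eps_l$. Letting $l\to\infty$ and applying Claim~\ref{local} gives $\gamma(1)\le\rho$.

Now fix $0<\eps\le1$ and put $A:=r_{k-1}+\frac\eps2(k-1)!$. Since $r_{k-1}/(k-1)!\to\rho\le e$, for all large $k$ we have $\alpha_k(1)\le A\le4(k-1)!$. If $n\ge k^2\cdot k!$, then Lemma~\ref{link} gives
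\[
M_k(K_3,n)\ge\frac{n^3}{6A^2}\Big(1-\frac4k\Big).
\]
For large $k$ we also have $A(1-4/k)^{-1/2}\le r_{k-1}+\eps(k-1)!$, which proves the lower bound in Theorem~\ref{main}. The upper bound is given by $G_{ex}(n,k)$. Letting $n\to\infty$ yields the statement about $m_k$. Corollary~\ref{cor} follows, since $\rho\le e-1/6<2.56$. \qed

\end{document}
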